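# Source Power Separation in Energy Harvesting Relay Networks: Optimality for Capacity, Exact Topologies, and a Tight 3/4 Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the orthogonal Gaussian relay channel with energy harvesting (EH) nodes, unlimited batteries and no delay constraint, Huang, Zhang and Cui proved a separation principle: under decode-and-forward (DF) relaying, the source may allocate its power as if there were no relay. This paper shows that the principle holds for the Shannon capacity of the channel, although that capacity is unknown. The result allows any source battery size, any memoryless source channel and any number of parallel relays. We then determine exactly the acyclic topologies on which separation is always optimal. With independent links, these are the graphs in which every relay has one incoming edge. With an arbitrary broadcast channel at the source, they form a smaller explicit class. Finally, with arbitrary interference and cycles among the relays, separation achieves at least 3/4 of the capacity. This constant is best possible, already for a three-hop Gaussian network.

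## I. Introduction

A transmitter powered by an energy harvester must decide when to spend the energy it collects. On a point-to-point channel with known energy arrivals, the optimal cumulative consumption is the shortest curve, or *taut string*, allowed by the harvest and the battery [1], [2]. In a network, the best choice could depend on the harvests and channels of all other nodes. It is therefore useful to know when the source can ignore them.

Huang, Zhang and Cui [3, Sec. V-A] proved that it can do so on the three-node orthogonal Gaussian relay channel with DF relaying and unlimited batteries. The two-hop channel without a direct link was solved by Gündüz and Devillers [4]. Arafa and Ulukus [5] obtained separation with decoding costs, once the relay's decoding power is fixed. Rezaee *et al.* [6] treated DF line networks of any length, with continuous energy and data arrivals. A corresponding statement for a DF diamond network appears in [7]. On the other hand, separate optimization can be suboptimal when the source and relay signals interfere [8]. Half-duplex relays and finite batteries have been handled by joint convex optimization [9], [10].

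These works optimize the rate formula of a chosen relaying scheme. With a direct link, DF is not optimal in general, and the capacity is unknown even for constant power supplies [11, Ch. 16]. They therefore leave open whether the source can ignore the relay when the best possible code is used.

In this paper, we study separation for arbitrary codes. As in [3], the source's signal is orthogonal to those of the relays, and the relays have unlimited batteries. The main contributions are as follows.

1. For the channel of [3], and more generally for parallel relays, the taut string achieves the capacity for every source battery size (Proposition IV.2). It is also optimal for every fixed scheme with a concave rate function (Proposition IV.1), which includes the principle of [3].
2. We characterize the graphs on which separation is always optimal, both for independent source links and for a broadcasting source (Proposition V.1).
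3. In every network, separation loses at most one quarter of the capacity, and this bound is tight (Proposition V.2). With a finite relay battery, no positive fraction is guaranteed (Section VI-C).

The method is to run many copies of a given code and reorder their source transmissions until the total power follows the taut string. Running parallel copies and replacing noisy links by bit pipes are ideas from network equivalence [12]. For the replacement, we use the channel simulation theorem of Li and El Gamal [13].

Section II gives the model. Section III defines separation and constructs the reordering. Sections IV and V treat the relay channel and general networks, respectively. Section VI gives the Gaussian examples that establish sharpness, and Section VII concludes.

*Notation:* Logarithms are to base 2, and $\mathcal C(x)=\frac12\log(1+x)$. For a sequence $x(1),\dots,x(N)$, let $\bar x(k)=\sum_{i\le k}x(i)$. For a function $U$ on $\{0,\dots,N\}$, $\operatorname{conv}U$ is its greatest convex minorant. If $\{0,N\}\subseteq S\subseteq\{0,\dots,N\}$, then $U^S$ agrees with $U$ on $S$ and is linear between consecutive points of $S$.

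## II. System Model

A source $s$ sends a message to a destination $d$ with the help of finitely many relays, over $N$ blocks of $B$ channel uses. There are two independent memoryless channels, both with outputs at the relays and at $d$:

- the *source channel*, whose input is chosen by $s$;
- the *relay medium*, whose inputs are chosen by the relays.

Alphabets are Polish spaces. Every input letter has a nonnegative energy cost, and each transmitter has an idle letter of cost zero. The source channel, with its outputs taken jointly, has finite capacity at every power.

As in [3], the relays run one block behind the source. We number their blocks so that relay block $i$ follows source block $i$. A relay's symbol in block $i$ may depend on what it received from the source in blocks $1,\dots,i$, and on its past outputs of the relay medium. The destination decodes at the end.

Node $v$ harvests a known energy $BE_v(i)$ at the start of its block $i$. A relay may spend at most $B\bar E_v(k)$ in its first $k$ blocks. The source battery has size $BE_{\max}$, where $E_s(i)\le E_{\max}\le\infty$. If the source spends $BP(i)$ in block $i$, its profile $P$ must be *admissible*, meaning that $0\le P(i)\le\ell(i)$, where

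$$\ell(1)=E_s(1),\qquad \ell(i+1)=\min\{\ell(i)-P(i)+E_s(i+1),\,E_{\max}\}.$$

All energy constraints must hold for every message and every received sequence.

A *link* is a point-to-point memoryless channel with a finite capacity-cost function $c(p)$. This function is concave and nondecreasing. A Gaussian link of gain $g$ has $c(p)=\mathcal C(gp)$.

Let $G$ be a simple acyclic directed graph in which every vertex lies on an $s$–$d$ path. A network is *on $G$* if the source channel reaches only the out-neighbors of $s$, and the relay medium consists of independent links, one for each edge leaving a relay. It is a *link network* if the source channel also consists of independent links. A node powers all its outgoing links from one battery.

## III. Problem Formulation

### A. Capacity and Separation

The capacity $T$ is the supremum of all $R$ for which there are codes with $B\to\infty$, at least $2^{BR}$ messages and vanishing average error probability. Dividing by $2(N+1)$ gives the normalization of [3]. Codes are deterministic. Shared randomness may be used in constructions, since it can be fixed afterwards.

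Let $\mathcal U$ be the set of functions $U$ with $U(0)=0$, $U(N)=\bar E_s(N)$ and

$$\bar E_s(k+1)-E_{\max}\le U(k)\le \bar E_s(k),\qquad 0<k<N.$$

The taut string $U^*$ minimizes $\sum_k(U(k)-U(k-1))^2$ over $\mathcal U$. Its increments $P^*(i)=U^*(i)-U^*(i-1)$ form the point-to-point optimal profile of [1], [2]. They depend only on $E_s$ and $E_{\max}$.

Let $T_{\rm sep}$ be the capacity when every source codeword may spend at most $BP^*(i)$ in block $i$. Our goal is to compare $T_{\rm sep}$ with $T$.

**Lemma III.1.** *A profile $P\ge0$ is admissible if and only if some $U\in\mathcal U$ has $U(i)-U(i-1)\ge P(i)$ for all $i$. In particular, the admissible profiles form a convex set.*

*Proof:* Given an admissible $P$, charge to block $i$ the energy that overflows at the start of block $i+1$, and charge to block $N$ the energy left at the end. The overflow is at most $\ell(i)-P(i)$ because $E_s(i+1)\le E_{\max}$. Hence the resulting cumulative consumption lies in $\mathcal U$.

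Conversely, spending the nonnegative increments of $U\in\mathcal U$ gives $\ell(i)=\bar E_s(i)-U(i-1)$ by induction, and so is admissible. Spending less cannot lower the battery levels. ∎

### B. A Random Reordering of the Blocks

**Lemma III.2.** *For every $U\in\mathcal U$, there is a random set $S$ such that $\mathbb E\,U^S=U^*$.*

*Proof:* Write $\Delta V(k)=2V(k)-V(k-1)-V(k+1)$ for $0<k<N$. Moving the single coordinate $U^*(k)$ towards $U(k)$ stays in $\mathcal U$, so optimality gives $\Delta U^*(k)\,(U(k)-U^*(k))\ge0$. Hence there are $\theta_k\in[0,1]$ such that $V=U^*$ solves

$$\theta_k\,(V(k)-U(k))+(1-\theta_k)\,\Delta V(k)=0,\qquad 0<k<N, \tag{1}$$

with $V(0)=U(0)$ and $V(N)=U(N)$.

Consider (1) when $\theta$ is instead the indicator of a set $S$. Its solution is then $U^S$. Its determinant $D_S$ is a principal minor of the positive definite matrix $\Delta$, so $D_S>0$.

The parameter $\theta_k$ enters only the $k$-th equation, and does so affinely. The determinant and the numerators in Cramer's rule are thus affine in each $\theta_k$. Put $w_S=\prod_{k\in S}\theta_k\prod_{k\notin S}(1-\theta_k)$, with products over $0<k<N$. The determinant of (1) is then $\sum_Sw_SD_S>0$, and

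$$U^*=\frac{\sum_Sw_SD_S\,U^S}{\sum_Sw_SD_S}.\qquad ∎$$

Taking $U=\bar E_s$ shows that $P^*\ge0$. Thus $P^*$ is admissible and $T_{\rm sep}\le T$.

*Remark III.1.* Representing the solution of (1) as an average of interpolations is a known device, closely related to the random forest estimators of [14]. For convex $U$ and $E_{\max}=\infty$, the lemma is also related to the extreme points of majorization sets [15].

Given an admissible $P$, choose $U$ and $S$ by the two lemmas. Let $\rho$ be uniform on $(0,1]$ and independent of $S$. For consecutive points $a<b$ of $S$, define

$$J(i)=a+\lceil\rho(b-a)\rceil,\qquad a<i\le b. \tag{2}$$

We call $J$ the *schedule of $P$*. It is nondecreasing, and it moves all blocks of $(a,b]$ to one uniformly chosen block of that interval. Let $\pi_{ij}=\Pr\{J(i)=j\}$.

**Lemma III.3.** *The schedule has the following properties.*

1. *For any sequence $x$, $\ \mathbb E\sum_{i:J(i)\le k}x(i)=\mathbb E\,\bar x^S(k)$.*
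2. *For every $j$, $\ \sum_i\pi_{ij}=1$ and $\sum_i\pi_{ij}P(i)\le P^*(j)$.*
3. *If $y$ is nondecreasing and $\sum_{i>k}x(i)\le\sum_{i>k}y(i)$ for all $k\ge0$, then $\mathbb E\sum_{i:J(i)>k}x(i)\le\sum_{i>k}y(i)$ for all $k\ge0$.*

*Proof:* Condition on $S$ and let $a\le k\le b$. The sum in 1) equals $\bar x(b)$ with probability $(k-a)/(b-a)$, and $\bar x(a)$ otherwise. This proves 1).

For 2), apply 1) to $x\equiv1$ and to the increments of $U$, and take differences in $k$.

For 3), let $X(k)$ and $Y(k)$ be the tail sums of $x$ and $y$. By 1), the expectation equals $\mathbb EX^S(k)\le\mathbb EY^S(k)$. This is at most $Y(k)$ because $Y$ is concave. ∎

## IV. Separation for the Relay Channel

### A. The Case of a Fixed Relaying Scheme

Consider one relay, whose link to $d$ has capacity-cost function $c$. Suppose a scheme delivers rate $F(P,R)$ in a block with source power $P$, provided the relay eventually forwards $R$ bits per channel use for that block. With relay powers $q(i)\ge0$ and rates $R(i)\ge0$, the throughput problem is

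$$\begin{aligned}\text{(P1)}\quad \max\ \ &\sum_iF(P(i),R(i))\\ \text{s.t.}\ \ &P\text{ admissible},\quad \bar q\le\bar E_v,\quad \sum_{i>k}R(i)\le\sum_{i>k}c(q(i))\ \ (0\le k<N).\end{aligned}$$

**Proposition IV.1.** *If $F$ is jointly concave and nondecreasing in $P$, then fixing $P=P^*$ does not change the value of (P1).*

*Proof:* Take a feasible point. Sorting $q$ in increasing order preserves feasibility, so assume that $q$ is nondecreasing. Put $R'(j)=\sum_i\pi_{ij}R(i)$. By Lemma III.3(3), $(P^*,R',q)$ is feasible. By Lemma III.3(2) and Jensen's inequality,

$$F(P^*(j),R'(j))\ge\sum_i\pi_{ij}F(P(i),R(i)).$$

Summing over $j$ completes the proof. ∎

*Remark IV.1.* The choice $F=\min\{\mathcal C(P),\mathcal C(h_0P)+R\}$, $c=\mathcal C$ and $E_{\max}=\infty$ gives the no-delay-constraint problem of [3], where $h_0$ is the direct link gain. The proposition also covers compress-and-forward with time sharing inside a block. This scheme and finite storage were both listed as future work in [3].

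### B. The Case of Arbitrary Codes

An optimal code need not treat the blocks separately, so the capacity need not have the form (P1). Nevertheless, the same conclusion holds.

**Proposition IV.2.** *Suppose that each relay hears only the source and has its own independent link to $d$. Then $T_{\rm sep}=T$ for every source channel, every number of relays, all harvest profiles and every $E_{\max}$. In particular, $P^*$ achieves the capacity of the Gaussian relay channel of [3], for all channel gains.*

*Proof:* See Appendix B. ∎

## V. Separation for General Networks

### A. Topologies With No Loss

**Proposition V.1.** *Let $G$ be a graph as in Section II. In both statements below, the horizon, the harvests and $E_{\max}$ range over all values.*

1. *$T_{\rm sep}=T$ for every link network on $G$ if and only if every relay has in-degree one.*
2. *$T_{\rm sep}=T$ for every network on $G$ if and only if every relay has in-degree one and, in addition, either all relays are out-neighbors of $s$ or $s$ has only one out-neighbor.*

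*Proof:* See Appendix C. ∎

The proof and the examples use the following standard description of link networks.

**Lemma V.1.** *In a link network, $T$ is the supremum of $\sum_{e\text{ into }d}\bar f_e(N)$ over powers $p_e(i)$ that meet the energy constraints and flows $0\le f_e(i)\le c_e(p_e(i))$ such that*

$$\sum_{e\text{ out of }v}\bar f_e(k)\le\sum_{e\text{ into }v}\bar f_e(k)\quad\text{for every relay }v\text{ and every }k. \tag{3}$$

*The same holds for $T_{\rm sep}$, with total source power at most $P^*(i)$ in block $i$.*

*Proof:* Form the time-expanded graph with vertices $(v,i)$. Give the block-$i$ copy of edge $e$ capacity $c_e(p_e(i))$, and add edges $(v,i)\to(v,i+1)$ of infinite capacity. For fixed powers, the optimal value is the maximum flow from $(s,1)$ to $(d,N)$, and hence the minimum cut.

The expected powers of any code meet the energy constraints, by Lemma III.1. The cut-set bound [11, Ch. 18] then gives the converse.

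For achievability, number the $\nu$ vertices of $G$ topologically and split each block into $L$ sub-blocks. Vertex $r$ sends a $1/L$ share of its flows in each of the sub-blocks $r+1,\dots,r+L-\nu$, using point-to-point codes. This respects causality by (3), and loses a fraction $\nu/L\to0$. ∎

### B. A Guarantee for Every Network

We now place no restriction on the relay medium. It may include interference, broadcasting, half-duplex constraints and cycles.

**Proposition V.2.** *Every network of Section II satisfies*

$$T_{\rm sep}\ge\tfrac34\,T.$$

*No larger constant is valid, even for Gaussian networks with two relays, $N=2$ and $E_{\max}=\infty$.*

*Proof:* See Appendix D for the inequality and Section VI-B for its tightness. ∎

## VI. Numerical Examples

All examples have $E_{\max}=\infty$, and all bounds are derived analytically.

### A. A Relay With Two Incoming Links

Suppose a relay $v$ of $G$ has two in-neighbors. Then there are a vertex $u$ and two $u$–$v$ paths that share only their ends. Since $G$ is simple, one of these paths has a first interior vertex $w$. Add an $s$–$u$ path and a $v$–$d$ path. Use Gaussian links of gain 1 on these four paths and of gain 0 elsewhere. Let $N=2$ and

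$$E_u=(6,0),\qquad E_v=(10,0),\qquad E_w=(0,100).$$

If $u\ne s$, let $E_s=(10,0)$. All other relays harvest $(100,0)$.

In block $i$, let $p_i$ be the power of $u$ towards $w$, let $p_i'$ be its power on the other path, and let $q_i$ be the power of $v$. Three cuts bound the value $R$ of any flow:

$$R\le\mathcal C(q_1)+\mathcal C(q_2),\qquad R\le\sum_{i=1}^2\big(\mathcal C(p_i)+\mathcal C(p_i')\big),\qquad R\le\mathcal C(p_1')+\mathcal C(q_2).$$

The last bound holds because $w$ is silent in block 1. By water-filling, the sum of the three right sides has its unique maximum $15/2$ at

$$p=(1,1),\qquad p'=(3,1),\qquad q=(3,7). \tag{4}$$

These powers support a flow of value $5/2$, with source powers $(7,3)$ if $u\ne s$. Hence $T=5/2$, and every optimal flow uses (4).

If $u=s$, then $P^*=(3,3)$, whereas (4) needs power 4 in block 1. If $u\ne s$, then $P^*=(5,5)$, and under (4) a fourth cut gives

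$$R\le\mathcal C(5)+\mathcal C(p_2)+\mathcal C(p_2')<2.3.$$

The supremum in Lemma V.1 is attained here by compactness. Thus $T_{\rm sep}<T$ in both cases.

### B. Tightness of the Constant 3/4

Consider the line $s\to u\to v\to d$, with $E_s=E_u=(1,0)$ and $E_v=(0,1)$. The last two hops are Gaussian with gain $g$. Relay $v$ is half-duplex in time: in each channel use, it either listens or talks.

Put $m=\mathcal C(g)$. The first hop consists of $K$ parallel Gaussian channels of gain $2(m+1)\ln2$. Its capacity-cost function increases to $(m+1)p$ as $K\to\infty$. For large $K$, we thus have $c(1)\ge m$ and $c(1/2)\le(m+1)/2$.

Moving all data to $v$ in block 1 and to $d$ in block 2 gives $T\ge m$.

Now consider a code of rate $R$ that respects $P^*=(1/2,1/2)$. Let $\tau$ be the expected fraction of block 2 in which $v$ talks. We use the inequality $\tau\,\mathcal C(g/\tau)\le\tau m+1/2$. The choice between listening and talking conveys at most one bit per use, so Fano's inequality and concavity give

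$$R-o(1)\le1+\tau\,\mathcal C(g/\tau)\le\tau m+2.$$

The observations of $v$ in block 1 carry at most $Bc(1/2)$ bits about the message. In block 2, its mode is a function of its past observations, and it learns more only while listening. The chain rule and concavity therefore give

$$R-o(1)\le c(1/2)+(1-\tau)\,\mathcal C\big(g/(1-\tau)\big)\le m/2+(1-\tau)m+1.$$

Averaging the two bounds yields $T_{\rm sep}\le3m/4+3/2$. Letting $g\to\infty$ proves tightness.

### C. A Finite Relay Battery

The assumption of unlimited relay batteries cannot be dropped. Take two Gaussian hops of gain 1, no direct link, and $N=k^2$ with $k\ge2$. The source harvests $k$ in block 1 only, so $P^*\equiv1/k$. The relay has battery size 1 and harvests 1 in each of the first $k$ blocks only.

Using power 1 at both nodes in these blocks gives $T\ge k/2$. The cut at the end of block $k$ gives

$$T_{\rm sep}\le k\,\mathcal C(1/k)+(N-k)\,\mathcal C\big(1/(N-k)\big)\le1/\ln2 .$$

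Hence $T_{\rm sep}/T\to0$ as $k\to\infty$.

## VII. Concluding Remarks

The separation principle of [3] does not depend on DF relaying, Gaussian noise or an unlimited source battery. We identified the topologies on which it always holds for the capacity, and showed that its worst-case loss in general networks is exactly one quarter. The following points are not settled here.

1. Proposition IV.2 identifies an optimal source profile. It does not compute the capacity or the optimal relay profile.
2. The counterexample for Proposition V.1(2) in Appendix C uses a discrete source channel. Separation may still hold for all relay trees when the source channel is a scalar Gaussian broadcast channel.
3. For link networks alone, the worst ratio $T_{\rm sep}/T$ lies in $[3/4,1)$, and its value is unknown.

## Appendix A: Reordering Copies of a Code

This construction is shared by Appendices B and D.

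Fix $0<R<T$ and $\delta\in(0,1)$. Take a code with large block length $B$, at least $2^{BR}$ messages and error probability at most $\delta$. For a uniform message $W$ and its estimate $\hat W$, Fano's inequality gives $I(W;\hat W)\ge(1-\delta)BR-1$. The expected source profile $P$ is admissible by Lemma III.1. Let $J$ be its schedule.

We build a code of block length $LB$, with $B$ fixed and $L\to\infty$, that runs $\lfloor(1-\delta)L\rfloor$ copies of the given code. The messages of the copies are the letters of an outer codeword, taken from a random codebook with independent uniform letters. Each copy has its own independent pair $(S,\rho)$, known to all nodes. The source sends the $i$-th piece of a copy, consisting of $B$ symbols, in the new block $J(i)$. Pieces within a block are sent in a fixed order.

The number of pieces in new block $j$ and their energy are sums of i.i.d. nonnegative variables. By Lemma III.3(2), their means are at most $(1-\delta)L$ and $(1-\delta)LBP^*(j)$. They are therefore at most $L$ and $LBP^*(j)$ with probability tending to one. (If $P^*(j)=0$, the energy is zero almost surely.) The source drops any piece that would exceed either limit, so the new code always respects $P^*$.

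Suppose the relays can ensure the following for some $\alpha\in(0,1]$, for every $\delta$ and all large $B$.

**(R$_\alpha$)** Outside an event of vanishing probability, $d$ obtains, for each copy with $\rho\le\alpha$, its observation in an independent run of the original code on that copy's message.

The outer code then sees a memoryless channel with mutual information $\alpha I(W;\hat W)$. The channel coding theorem gives

$$T_{\rm sep}\ge\alpha(1-\delta)\big((1-\delta)R-1/B\big).$$

Letting $B\to\infty$, $\delta\to0$ and $R\to T$ yields $T_{\rm sep}\ge\alpha T$.

We also use a fact about queues. Suppose work arrives at the starts of blocks and is served without unnecessary idling.

**(Q)** If, for every $0\le k<N$, the work arriving after block $k$ is at most the service available after block $k$, then all work is finished by the end of block $N$.

To see this, apply the hypothesis at the last $k<N$ for which the queue is empty at the end of block $k$.

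## Appendix B: Proof of Proposition IV.2

We establish (R$_1$), using the following result.

*Channel simulation* [13, Thm. 1 and Sec. III]. If $I=I(X;Y)<\infty$, there are a variable $Z$ independent of $X$ and a function $\phi$ such that $(X,\phi(X,Z))$ has the law of $(X,Y)$. Given $Z$, the value $\phi(X,Z)$ has a prefix-free description whose mean length, averaged over $X$ and $Z$, is at most $I+\log(I+1)+5$.

Fix a relay $v$ whose link has capacity-cost function $c$. Let $q(i)$ be its expected power in block $i$ of the original code, with $q(N)$ raised so that $\bar q(N)=\bar E_v(N)$. The link input $X_i$ and output $Y_i$ in block $i$ satisfy $I(X_i;Y_i)\le Bc(q(i))$.

The increasing rearrangement $q^\uparrow$ of $q$ also meets the relay's energy constraints. Put $y(i)=c(q^\uparrow(i))$. Then $y(N)\ge\gamma:=c(\bar E_v(N)/N)$, and $\gamma$ does not depend on the code.

If $\gamma=0$, concavity gives $c(\bar E_v(N))=0$. Each $Y_i$ is then independent of $X_i$, and $d$ generates it locally. Assume from now on that $\gamma>0$.

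Since $J$ is nondecreasing, the relay can compute the input $X_i$ of a copy at the start of its new block $J(i)$. It simulates $Y_i$ and puts the description in a first-in-first-out queue. The shared variables $Z$ are independent across copies, relays and blocks. The relays hear only the source, so the simulated outputs of all relays have the same joint law with the message and the direct observation as in the original code.

The mean description length $x(i)$ is at most $Bc(q(i))+O(\log B)$, uniformly over codes. Since $y(N)\ge\gamma$, for large $B$ we have

$$\sum_{i>k}x(i)\le(1+\delta)B\sum_{i>k}y(i),\qquad 0\le k<N.$$

The lengths are independent of $J$. By Lemma III.3(3), the mean number of bits that enter the queue after block $k$, summed over all copies, is at most $(1-\delta^2)LB\sum_{i>k}y(i)$.

In new block $j$, a channel code of power $q^\uparrow(j)$ carries $\lfloor(1-\delta^2/2)LB\,y(j)\rfloor$ bits with vanishing error probability. By the law of large numbers and (Q), all descriptions reach $d$ with probability tending to one. They are prefix-free and their arrival blocks are known, so $d$ can parse them and discard any padding. This proves (R$_1$). ∎

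## Appendix C: Proof of Proposition V.1

### 1) Link networks

Necessity was shown in Section VI-A. For sufficiency, take a feasible point $(p,f)$ of Lemma V.1. We construct a point $(p',f')$ of the same value that respects $P^*$.

For a link $e$ leaving a relay, let $\bar f'_e=\operatorname{conv}\bar f_e$. Consider consecutive points $a<b$ at which $\bar f_e$ touches this minorant. On $(a,b]$, the flow $f'_e$ is constant, and it is at most the average of $f_e$ over $(a,k]$ for every $k\in(a,b]$. Define

$$p'_e(i)=\min_{a<k\le b}\frac{\bar p_e(k)-\bar p_e(a)}{k-a},\qquad a<i\le b.$$

Jensen's inequality at the minimizing $k$ gives $f'_e\le c_e(p'_e)$. Also $\bar p'_e\le\bar p_e$, so the relay energy constraints still hold.

For a link $e$ leaving $s$, use the schedule of the total source power, and put

$$f'_e(j)=\sum_i\pi_{ij}f_e(i),\qquad p'_e(j)=\sum_i\pi_{ij}p_e(i).$$

By Lemma III.3 and Jensen's inequality, $f'_e\le c_e(p'_e)$ and the total source power is at most $P^*$. Moreover, $\bar f'_e=\mathbb E\bar f_e^S\ge\operatorname{conv}\bar f_e$.

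The total flow on each link is unchanged, so it remains to check (3). Let $e$ be the only link entering a relay $v$. The sum of $\bar f'_{e'}$ over the links $e'$ leaving $v$ is convex and at most $\bar f_e$. It is therefore at most $\operatorname{conv}\bar f_e\le\bar f'_e$. This proves part 1.

### 2) Arbitrary source channels

Sufficiency follows from Proposition IV.2 when all relays are out-neighbors of $s$, and from part 1 when $s$ has one out-neighbor. The in-degree condition is necessary by part 1.

In the remaining case, all relays have in-degree one, there is a path $s\to u\to v$ through two relays, and $s$ has an out-neighbor $w\ne u$, possibly $d$. Choose paths from $v$ and from $w$ to $d$. They meet only at $d$ and avoid $u$. Make all their links noiseless, free of cost and of large rate, except the one leaving $v$. Give unused edges constant outputs. Up to a delay of finitely many symbols, the network then consists of $s\to\{u,d\}$ and $u\to v\to d$.

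*The channels.* A *$k$-bit pipe* delivers a $k$-bit word at cost 1, and outputs a fresh uniform word when idle. Its capacity-cost function is $k\min\{p,1\}$. Let $m=20$ and $N=2m+2$.

In each use of the source channel, independent uniform $m$-bit words $Z_0,Z_1,Z'$ are drawn and shown to $u$. The source has three simultaneous inputs, whose costs add.

- At no cost, it chooses a bit $Q$ and an $m$-bit word $X$. The destination sees $Q$ and $Y=X\oplus Z_Q$.
- At cost $0.1$, it may choose an $m$-bit word $X'$, and $d$ sees $Y'=X'\oplus Z'$. Otherwise $Y'$ is a fresh uniform word.
- It has a 1-bit pipe to $u$.

The link $u\to v$ consists of one free noiseless bit and an $m$-bit pipe. The link $v\to d$ is an $m$-bit pipe. The only harvests are

$$E_s(N-1)=1.1,\qquad E_u(N)=1,\qquad E_v(N-1)=E_v(N)=1.$$

With $E_{\max}=\infty$, we have $P^*=(0,\dots,0,0.55,0.55)$.

*Lower bound on $T$.* The bits $Q$ carry $NB$ message bits. During blocks $1,\dots,2m$, relay $u$ uses its free bit to send $v$ the pairs $(Z_0,Z_1)$ of block 1. In block $N-1$, the source sends the bits $Q$ of block 1 through $u$ to $v$, and $v$ sends the corresponding words $Z_Q$. The destination thus recovers the words $X$ of block 1. In block $N$, the source sends words $X'$, and the relays forward $Z'$. Hence $T\ge N+2m$.

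*Upper bound on $T_{\rm sep}$.* Suppose that codes respecting $P^*$ have rate at least $N+2m-o(1)$ and vanishing error probability. From now on, $Q,Y,Y'$ denote whole sequences. Write $Z=(Z_{t,0},Z_{t,1})_{t\le NB}$ and $Z_Q=(Z_{t,Q_t})_{t\le NB}$.

Let $M$ be the output of the link from $v$ in block $N-1$. Its earlier outputs are pure noise, and its last block carries at most $mB$ bits. The pair $(Y,Y')$ is independent of $W$, and $Q$ is a function of $W$. Fano's inequality therefore gives

$$(N+2m)B-o(B)\le H(Q)+I(W,Y,Y';M)+mB.$$

Since $H(Q)\le NB$ and $H(M)\le mB$, it follows that

$$H(Q)\ge NB-o(B),\qquad I(W,Y,Y';M)\ge mB-o(B). \tag{5}$$

Let $\Theta$ consist of the output of the source's pipe in block $N-1$ and the words $Z'$ of the last two blocks. The power limit gives $I(W;\Theta)\le0.55B$.

We can write $M$ as a function of $(\Theta,Z,\Xi)$, where $\Xi$ is the remaining noise that affects $M$, and $(Z,\Xi)$ is independent of $(W,\Theta)$. This function depends on $\Theta$ only through the $B$ free bits that $u$ sends in block $N-1$. Thus $I(W,\Theta;M)\le B$. Given $W$, the pair $(Y,Y')$ is generated from $Z_Q$, $\Theta$ and fresh noise. Consequently,

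$$I(W,Y,Y';M)\le B+I(Z_Q;M\mid W,\Theta). \tag{6}$$

Define $I_{t,j}(\theta)=I(Z_{t,j};M\mid Z_{<t},\Theta=\theta)\in[0,m]$. Independence of the words gives $\sum_t(I_{t,0}+I_{t,1})\le mB$ for every $\theta$, and hence $\sum_t(I_{t,0}-I_{t,1})^2\le m^2B$.

Let $\beta_t=|2\Pr\{Q_t=0\mid\Theta\}-1|$. Given $\Theta$, the pair $(Z,M)$ is independent of $W$. The chain rule, independence of the words and the Cauchy–Schwarz inequality give

$$\begin{aligned}I(Z_Q;M\mid W,\Theta)&\le\sum_t\mathbb E\,I_{t,Q_t}(\Theta)\\&\le\frac12\sum_t\mathbb E\big[I_{t,0}+I_{t,1}+\beta_t|I_{t,0}-I_{t,1}|\big]\\&\le\frac{mB}2+\frac m2\Big(B\sum_t\mathbb E\beta_t^2\Big)^{1/2}.\end{aligned}$$

By Pinsker's inequality and (5), for large $B$,

$$\sum_t\mathbb E\beta_t^2\le2\ln2\sum_t\big(1-H(Q_t\mid\Theta)\big)\le2\ln2\,\big(NB-H(Q)+I(W;\Theta)\big)\le0.77B.$$

Since $\sqrt{0.77}<0.88$, the right side of (6) is at most $B+0.94\,mB=19.8B$. This contradicts (5), as $m=20$. Hence $T_{\rm sep}<N+2m\le T$. ∎

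## Appendix D: Proof of Proposition V.2

We establish (R$_{3/4}$). The relays ignore all copies with $\rho>3/4$. For every other copy, *job $i$* consists of $B$ consecutive uses of the relay medium, in which all relays perform block $i$ of the original code for that copy.

Release job $i$ at the start of new relay block $\max\{i,J(i)\}$. Serve up to $L$ jobs per block in order of release, breaking ties by $i$. The jobs of each copy are then performed in order, each after the source pieces it needs have arrived. Since the channels are memoryless, the completed copies are independent runs of the original code.

No job $i$ is performed before block $i$, and there are at most $L$ copies. Each relay $v$ therefore spends at most $LB\bar E_v(k)$ in its first $k$ blocks.

It remains to show that all jobs are finished. Fix $0\le k<N$ and condition on $S$. Let $a\le k<b$, where $a,b$ are consecutive points of $S$, and put $x=(k-a)/(b-a)$. By (2), a retained copy releases $N-k$ jobs after block $k$ if $\rho\le x$, and $N-a$ jobs otherwise. The mean number per copy is thus

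$$\min\{x,\tfrac34\}(N-k)+\max\{\tfrac34-x,0\}(N-a). \tag{7}$$

We have $\frac34-x\le(1-x)^2$, because the difference is $(x-\frac12)^2$. We also have $(1-x)(N-a)\le N-k$, because $b\le N$. Hence (7) is at most

$$x(N-k)+(1-x)(N-k)=N-k.$$

Over all copies, the mean number of jobs released after block $k$ is at most $(1-\delta)L(N-k)$, while $L(N-k)$ can be served. By the law of large numbers and (Q), all jobs are finished with probability tending to one. This proves (R$_{3/4}$), and Appendix A gives $T_{\rm sep}\ge\frac34T$. ∎
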